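\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Def*}{Definition}
\newtheorem{Example}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Question}[Thm]{Question}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Xt}{\widetilde{X}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\short}{short}

\begin{document}

\title{A Short Proof of the Clair--Whyte Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $\Xt$ be an infinite regular cover of a finite simplicial complex
$X$, with deck group $\G$. Each normal subgroup $\G'$ of finite index
gives a finite cover $X'=\Xt/\G'$. L\"uck~\cite{luck} proved that
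$b_q(X')/[\G:\G']$ tends to the $L^2$-Betti number $b_q^{(2)}(\Xt;\G)$
along any tower of such subgroups with trivial intersection. When the
limit is zero, Clair and Whyte~\cite{cw} bounded the speed of
convergence in terms of the following quantity.

\begin{Def*}
Fix a finite generating set of $\G$, write $|g|$ for word length, and put
\[
  \short(\G')=\min\{\,|g| : g\in\G',\ g\neq 1\,\}.
\]
\end{Def*}

This note gives a short, self-contained proof of their main theorem.

\begin{Thm}[Clair--Whyte]\label{main}
Assume that $b_q^{(2)}(\Xt;\G)=0$. The following bounds hold for all
normal subgroups $\G'$ of finite index, with positive constants $C$, $M$
and $C_\ep$ which do not depend on $\G'$.
\begin{enumerate}
\item (Spectral Gap) If the $L^2$ Laplacian of $\Xt$ in dimension $q$
has a spectral gap at $0$, then
\[
  b_q(X')\le C\,[\G:\G']\,e^{-M\short(\G')}.
\]
\item (Positive Novikov-Shubin Invariant) If the Novikov-Shubin
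invariant $\alpha_q$ of $\Xt$ is positive, then for each $\ep>0$,
\[
  b_q(X')\le C_\ep\,[\G:\G']\,\short(\G')^{-(\alpha_q-\ep)}.
\]
\item (General Case) With no further hypothesis,
\[
  b_q(X')\le C\,[\G:\G']\big/\log\short(\G').
\]
\end{enumerate}
\end{Thm}

If $\alpha_q=\infty$, part (2) means that every finite exponent is
allowed. Part (3) asserts nothing when $\short(\G')=1$. The three parts
follow from Theorems~\ref{thm:gap}, \ref{thm:power} and~\ref{thm:log}.

Like Clair and Whyte, we start from L\"uck's observation that a
polynomial of low degree in the Laplacian has the same normalized trace
on $X'$ as on $\Xt$. They go on to cut the spectrum at a point $z$,
solve an extremal problem on $[z,1]$ by a rescaled Chebyshev polynomial,
and estimate its growth outside that interval. In (2) and (3) they then
balance two error terms to choose $z$. For (3) they also import
L\"uck's logarithmic bound on the spectral density function of $\Xt$,
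which is the hard part of his theorem.

None of these later steps is needed. Part (1) follows at once from the
polynomial $(1-x)^n$. Parts (2) and (3) each come from integrating one
pointwise estimate over the spectrum, namely
\[
  |\sin m\theta|\le\min(1,m|\sin\theta|)
  \qquad\text{and}\qquad
  (1-x)^n\log(n+1)\le\log(1/x).
\]
We use only linear algebra and the spectral theorem. The shorter
argument also proves more. Theorem~\ref{thm:power} removes the
logarithmic factor from the power law bound \cite[Theorem~5.1]{cw}.
Theorem~\ref{thm:log} is two-sided and allows $b_q^{(2)}\ne0$, so it
reproves L\"uck's theorem.

The ingredients have earlier sources. The traces of the polynomials
$(1-x)^n$ form L\"uck's \emph{characteristic sequence}, which he related
to the Fuglede-Kadison determinant through the series for the logarithm
\cite[Theorem~3.172]{luckbook}. The use of integrality is also
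his~\cite{luck}. The polynomials in (2) are the classical Jackson
kernels \cite[Chapter~7]{dl}.

The closest work after~\cite{cw} that we know is by L\"oh and Uschold
\cite[Proposition~6.6]{lu}, who obtain a two-sided logarithmic rate from
the characteristic sequence. Their proof still cuts the spectrum, and
it applies the logarithmic density bound to both the finite and the
infinite cover. Our proof of (3) replaces the cut and both density
bounds by the second inequality above. Kionke~\cite{kionke} presents a
short proof of L\"uck's theorem by weak convergence, which he learned
from Sauer, but it states no rate. For manifolds with suitable curvature
bounds, Di Cerbo and Stern~\cite{ds} obtain related estimates by a
different, analytic method.

\section{Comparing Traces}\label{sec:traces}

\subsection{Notation}
Throughout, $N=[\G:\G']$ and $s=\short(\G')$. Orient the simplices of
$X$, and lift the orientations to all covers. Let
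$\sigma_1,\dots,\sigma_a$ be lifts to $\Xt$ of the $q$-simplices of $X$.

The Laplacian $\Delta=d^*d+dd^*$ on $q$-cochains of $\Xt$ is a symmetric,
$\G$-invariant integer matrix indexed by the simplices $g\sigma_i$. Each
row has finitely many nonzero entries. So we may fix $K>1$ bounding the
sum of the absolute values in every row, and $R\ge1$ such that
$\Delta(\sigma_i,g\sigma_j)=0$ whenever $|g|>R$.

Both $d$ and $d^*$ commute with pulling back cochains from $X'$ to $\Xt$.
Hence, for any polynomial $p$, the Laplacian $\Delta'$ of $X'$ satisfies
\begin{equation}\label{eq:fold}
  p(\Delta')(\sigma',\tau')=\sum_{g\in\G'}p(\Delta)(\sigma,g\tau),
\end{equation}
where $\sigma',\tau'$ are the images of $\sigma,\tau$. In particular,
$\Delta'$ is a symmetric integer matrix of size $aN$ whose absolute row
sums are also at most $K$. Both Laplacians are non-negative operators on
$l^2$ cochains, so their spectra lie in $[0,K]$.

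\subsection{Two measures}
Define measures $\mu$ and $\mu'$ on $[0,1]$, each of mass $a$, by
\[
  \int f\,d\mu=\sum_{i=1}^a f(\Delta/K)(\sigma_i,\sigma_i),
  \qquad
  \int f\,d\mu'=\frac1N\Tr f(\Delta'/K).
\]
By definition, the spectral density function of $\Xt$ is
$F(\la)=\mu([0,\la/K])$, and $b_q^{(2)}(\Xt;\G)=\mu(\{0\})$. Since
$\ker\Delta'\cong H^q(X';\mathbb{R})$, we have
\[
  b_q(X')/N=\mu'(\{0\})\le a.
\]

The following is the step we share with \cite{luck} and \cite{cw}.

\begin{Lemma}\label{lem:trace}
If $p$ is a polynomial of degree less than $s/R$, then
$\int p\,d\mu'=\int p\,d\mu$. If in addition $p\ge0$ on $[0,1]$ and
$p(0)=1$, then
\begin{equation}\label{eq:basic}
  \frac{b_q(X')}{N}\le\int p\,d\mu.
\end{equation}
\end{Lemma}

\begin{proof}
By invariance and induction on $n$, the entry
$\Delta^n(\sigma_i,g\sigma_j)$ vanishes for $|g|>nR$. So if $nR<s$, only
$g=1$ contributes to the sum \eqref{eq:fold} for
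$(\Delta')^n(\sigma_i',\sigma_i')$, and this entry equals
$\Delta^n(\sigma_i,\sigma_i)$. The $N$ translates of $\sigma_i'$ under
$\G/\G'$ all have this same diagonal entry. Summing over $i$ proves the
first claim for $x^n$, and hence for $p$. The second claim follows from
$\mu'(\{0\})\le\int p\,d\mu'$.
\end{proof}

\section{Spectral Gap}

Suppose $F(\la)=0$ for $\la<\la_0$, where $0<\la_0\le K$. Then $\mu$ is
supported in $[\la_0/K,1]$, and there $(1-x)^n\le e^{-n\la_0/K}$. Apply
\eqref{eq:basic} to $(1-x)^n$ with $n=\lceil s/R\rceil-1$. As
$n\ge s/R-1$, we obtain Theorem~\ref{main}(1) in the following form.

\begin{Thm}\label{thm:gap}
If $F$ vanishes on $[0,\la_0)$, with $0<\la_0\le K$, then
\[
  \frac{b_q(X')}{N}\le a\exp\Bigl(1-\frac{\la_0}{KR}\,s\Bigr).
\]
\end{Thm}

\section{Power Law Decay}

The polynomial $(1-x)^n$ is concentrated within about $1/n$ of zero, so
it would give only half the exponent in Theorem~\ref{main}(2). The
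Fej\'er kernel of the same degree is concentrated within about $1/n^2$.

\begin{Lemma}\label{lem:fejer}
For each integer $m\ge1$ there is a polynomial $f_m$ of degree $m-1$ with
$f_m(0)=1$ and
\[
  0\le f_m(x)\le\min\Bigl(1,\frac1{m^2x}\Bigr)
  \qquad\text{for } 0<x\le1.
\]
\end{Lemma}

\begin{proof}
Write $x=\sin^2\theta$. Then $\sin^2m\theta=\frac12(1-\cos2m\theta)$ is a
polynomial of degree $m$ in $\cos2\theta=1-2x$, and it vanishes at $x=0$.
So
\[
  f_m(x)=\frac{\sin^2m\theta}{m^2\sin^2\theta}
\]
is a polynomial of degree $m-1$ in $x$. Letting $\theta\to0$ gives
$f_m(0)=1$. The upper bound is the inequality
$|\sin m\theta|\le\min(1,m|\sin\theta|)$.
\end{proof}

\begin{Thm}\label{thm:power}
Suppose that $F(\la)\le A\la^\beta$ for all $\la>0$, where $A,\beta>0$.
Put $k=\lceil2\beta\rceil$. Then
\[
  \frac{b_q(X')}{N}\le 2AK^\beta\Bigl(\frac{kR}{s}\Bigr)^{2\beta}.
\]
\end{Thm}

\begin{proof}
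Take $m=\lceil s/(kR)\rceil$, so that $f_m^k$ has degree $k(m-1)<s/R$.
If $f_m(x)^k>u>0$, then $x<m^{-2}u^{-1/k}$. Therefore \eqref{eq:basic}
gives
\[
  \frac{b_q(X')}{N}\le\int f_m^k\,d\mu
  =\int_0^1\mu\{f_m^k>u\}\,du
  \le\frac{AK^\beta}{m^{2\beta}}\int_0^1u^{-\beta/k}\,du.
\]
The last integral is at most $2$, because $\beta/k\le\frac12$. Finally,
$m\ge s/(kR)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Since $F(0)=0$, the Novikov-Shubin invariant, normalized as
in~\cite{cw}, is
\[
  \alpha_q=2\liminf_{\la\to0^+}\frac{\log F(\la)}{\log\la}.
\]
If $0<2\beta<\alpha_q$, then $F(\la)\le\la^\beta$ for small $\la$. As
$F$ is bounded, there is an $A$ with $F(\la)\le A\la^\beta$ for all
$\la>0$. Theorem~\ref{thm:power} thus gives every exponent in
$(0,\alpha_q)$. Exponents $\le0$ are covered by $b_q(X')\le aN$.
\end{proof}

\section{The General Case}

For now we make no assumption on $b_q^{(2)}(\Xt;\G)$. Put
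\[
  c_n=\int(1-x)^n\,d\mu,\qquad
  \delta_n=\frac{a\log K}{\log(n+1)}\qquad(n\ge1).
\]
By dominated convergence, $c_n$ decreases to
$\mu(\{0\})=b_q^{(2)}(\Xt;\G)$.

\begin{Lemma}\label{lem:log}
If $1\le n<s/R$, then $c_n-\delta_n\le b_q(X')/N\le c_n$.
\end{Lemma}

\begin{proof}
The upper bound is \eqref{eq:basic}. For $0<x\le1$, the inequality
$\log(n+1)\le\sum_{j=1}^n1/j$ and the series for the logarithm give
\begin{equation}\label{eq:log}
  (1-x)^n\log(n+1)\le\sum_{j=1}^n\frac{(1-x)^j}{j}\le\log\frac1x.
\end{equation}
Let $\la_1,\dots,\la_r$ be the nonzero eigenvalues of $\Delta'$, with
multiplicity, so that $r\le aN$. Up to sign, their product is the lowest
nonzero coefficient of the characteristic polynomial of an integer
matrix. It is therefore at least $1$. By Lemma~\ref{lem:trace} and
\eqref{eq:log},
\[
  c_n-\frac{b_q(X')}{N}
  =\frac1N\sum_{i=1}^r\Bigl(1-\frac{\la_i}{K}\Bigr)^n
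  \le\frac{r\log K-\log(\la_1\dotsm\la_r)}{N\log(n+1)}
  \le\delta_n.\qedhere
\]
\end{proof}

\begin{Thm}\label{thm:log}
Suppose that $\short$ is unbounded on the normal subgroups of finite
index, that is, $\G$ is residually finite. Then whenever $s>R$,
\[
  \Bigl|\frac{b_q(X')}{N}-b_q^{(2)}(\Xt;\G)\Bigr|
  \le\frac{a\log K}{\log(s/R)}.
\]
\end{Thm}

\begin{proof}
Take $n=\lceil s/R\rceil-1\ge1$. Given $l\ge n$, choose a normal
subgroup $\G''$ of finite index with $\short(\G'')>lR$. Applying
Lemma~\ref{lem:log} to $\G''$, once with $n$ and once with $l$, gives
\[
  c_n-\delta_n\le\frac{b_q(\Xt/\G'')}{[\G:\G'']}\le c_l\le c_n.
\]
Letting $l\to\infty$ shows that $b_q^{(2)}(\Xt;\G)$ lies in
$[c_n-\delta_n,c_n]$. By the Lemma, so does $b_q(X')/N$. The two numbers
thus differ by at most $\delta_n$, and $n+1\ge s/R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
If $\G$ is residually finite and $s>R^2$, then Theorem~\ref{thm:log}
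gives $b_q(X')/N\le2a\log K/\log s$. In all remaining cases $s$ is at
most some constant $S\ge2$ independent of $\G'$, and then
$b_q(X')/N\le a\le a\log S/\log s$.
\end{proof}

\section{Remarks And Questions}

The proof of Theorem~\ref{main} is complete. We end with comments on the
sharpness of the three bounds.

\begin{Remark}
Theorem~\ref{main}(1) does not specify $M$, and we did not optimize it.
The value in \cite[Theorem~4.1]{cw} is $\frac2R\sqrt{\la_0/K}$, which is
larger than ours. Lemma~\ref{lem:fejer} recovers it up to a factor of
$e$. Take $m=\lceil e\sqrt{K/\la_0}\,\rceil$, so that $f_m\le e^{-2}$ on
the support of $\mu$. Applying \eqref{eq:basic} to $f_m^k$ with
$k=\lceil s/(R(m-1))\rceil-1$ gives $C=ae^2$ and
$M=\frac{2}{eR}\sqrt{\la_0/K}$.
\end{Remark}

\begin{Example}
Let $X$ be the boundary of a triangle, with $\G=\Z$ and $q=1$. The
Fourier transform turns $\Delta$ into multiplication by
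$4\sin^2(\theta/2)$, so $F(\la)\le\frac32\la^{1/2}$. For $\G'=s\Z$ the
cover is a circle and $b_1(X')/N=1/s$. So Theorem~\ref{thm:power} gives
the exact order here, while \cite[Theorem~5.1]{cw} gives $(\log s)/s$.
\end{Example}

\begin{Remark}
If $\G$ is residually finite and $b_q^{(2)}(\Xt;\G)=0$, then in fact
$b_q(X')/N=o(1/\log s)$ as $s\to\infty$. To see this, take $l\ge n$ and
$\G''$ as in the proof of Theorem~\ref{thm:log}. Summing the second
inequality of \eqref{eq:log} over the nonzero eigenvalues for $\Xt/\G''$
gives $\sum_{j\le n}(c_j-c_l)/j\le a\log K$. Letting $l$ and then $n$
tend to infinity shows that $\sum c_j/j$ converges. Hence
\[
  c_n\sum_{\sqrt n<j\le n}\frac1j\le\sum_{j>\sqrt n}\frac{c_j}{j}
  \longrightarrow0,
\]
so $c_n=o(1/\log n)$, and Lemma~\ref{lem:log} applies. This parallels
the bound $F(\la)=o(1/|\log\la|)$ due to Clair and Schick, which is
discussed in~\cite{grabowski}.
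\end{Remark}

For every $\delta>0$, Grabowski~\cite{grabowski} constructs an element of
an integral group ring whose spectral measure gives $(0,\la)$ mass at
least $C|\log\la|^{-1-\delta}$ for small $\la$. So there is little room
to improve the general bound on spectral density. This does not by itself
produce finite covers with large Betti numbers, and we do not know the
answer to the following.

\begin{Question}
Given $\delta>0$, is there an $\Xt$ with $b_q^{(2)}(\Xt;\G)=0$ and a
sequence of finite regular covers with $s\to\infty$ and
$b_q(X')/N\ge(\log s)^{-1-\delta}$?
\end{Question}

\begin{thebibliography}{9}

\bibitem{cw}
B.~Clair and K.~Whyte, \emph{Growth of Betti numbers}, Topology
\textbf{42} (2003), 1125--1142. Numbering follows arXiv:math/0111120.

\bibitem{dl}
R.~A. DeVore and G.~G. Lorentz, \emph{Constructive Approximation},
Springer, 1993.

\bibitem{ds}
L.~F. Di~Cerbo and M.~Stern, \emph{Price inequalities and Betti number
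growth on manifolds without conjugate points}, arXiv:1704.06354.

\bibitem{grabowski}
{\L}.~Grabowski, \emph{Group ring elements with large spectral density},
arXiv:1409.3212.

\bibitem{kionke}
S.~Kionke, \emph{The growth of Betti numbers and approximation theorems},
arXiv:1709.00769.

\bibitem{lu}
C.~L\"oh and M.~Uschold, \emph{$L^2$-Betti numbers and computability of
reals}, arXiv:2202.03159.

\bibitem{luck}
W.~L\"uck, \emph{Approximating $L^2$-invariants by their
finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994),
455--481.

\bibitem{luckbook}
W.~L\"uck, \emph{$L^2$-Invariants: Theory and Applications to Geometry
and $K$-Theory}, Springer, 2002.

\end{thebibliography}

\end{document}
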